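\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmF}[thm]{Freeness Theorem}
\newtheorem{thmV}[thm]{Vanishing Theorem}
\newtheorem{thmS}[thm]{Structure Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathrm W}\newcommand{\K}{\mathrm K}\newcommand{\GW}{\mathrm{GW}}
\newcommand{\LL}{\mathbf L}\newcommand{\lb}{\mathcal L}
\newcommand{\Rep}{\mathrm{Rep}}\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\SL}{\mathrm{SL}}
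\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\teta}{\vartheta}

\begin{document}
\title{Witt Groups of Split Flag Varieties over Regular Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zibrowius has given a criterion for the vanishing of the twisted Witt groups of a flag variety over an algebraically closed field. We determine the Witt groups of all split flag varieties, in all degrees and with all twists, over any regular base on which two is invertible. They form a free module over the Witt ring of the base, and the degrees of a basis are given by the twisted Betti numbers of the real flag manifold. It follows that the vanishing criterion holds over every such base. We also find exactly when the twisted total Witt group is free of rank one over the untwisted one, and we compute Hermitian K-theory.

The proof reduces everything to showing that the dimension of a certain Koszul homology algebra is the same in all characteristics.
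\end{abstract}

\tableofcontents

\section*{Introduction}
Consider a flag variety $X=G/P$ under a split semisimple group, and a line bundle $\lb$ on $X$. The Chow groups and the K-group of $X$ have bases indexed by the Bruhat cells, whatever the ground field. For Witt groups, the boundary maps between the cells do not vanish, and one is led to ask:
\begin{quote}
Is the total Witt group $\W^\bullet(X,\lb)=\bigoplus_{i\in\Z/4}\W^i(X,\lb)$ free over the Witt ring of the ground field? If so, in which degrees are the generators?
\end{quote}
Calm\`es and Fasel found a sufficient condition for $\W^\bullet(X,\lb)$ to vanish over any field of characteristic not two \cite{CF}. Over algebraically closed fields, Zibrowius gave a necessary and sufficient condition \cite{Z1}. He identifies Witt groups with the Tate cohomology of the K-group, and this identification fails over general fields.

Complete computations over general bases exist for particular families, among them projective spaces and split quadrics \cite{Ne}, Grassmannians \cite{BC}, spinor varieties \cite{HMX} and Lagrangian Grassmannians \cite{HX}. For partial flag varieties of type $A$, Hudson, Matszangosz and Wendt compute the cohomology of the Witt sheaf and conjecture the corresponding answer for Witt groups \cite[\S1.3]{HMW}. Liu and Liu express the cellular $\mathbb A^1$-chain complex of any $G/P$ in terms of the real flag manifold \cite{LL}. Over algebraically closed fields, the untwisted Witt groups are known for full flag varieties \cite{Z2}, in the classical types \cite{He}, and in types $G_2$ and $F_4$ \cite{HZ}. Many cases of types $E_6$, $E_7$ and $E_8$ are left open in \cite{HZ}, even without twists and over $\CC$.

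We answer the question in all cases.
\begin{thm*}
Over any regular base $S$ on which two is invertible, $\W^\bullet(X_S,\lb)$ is a free $\W^\bullet(S)$-module. It has a homogeneous basis, defined over $\Z[\frac12]$, with
\[
\sum_{j\equiv i\bmod 4}\dim H^j(X(\R);\Q(\lb))
\]
elements of degree $i$.
\end{thm*}
These Betti numbers are computed along the way. In particular, the Vanishing Theorem of \cite{Z1} holds over any such base, and the decomposition conjectured in \cite{HMW} holds.

The Structure Theorem of \cite{Z1} asserts that a non-zero twisted total Witt group is free of rank one over the untwisted one. This needs a correction. For the variety of isotropic planes in a seven-dimensional split quadratic space, the two groups have ranks four and two over the Witt ring of the ground field (Example~\ref{ex:B3}). We give a necessary and sufficient condition for the assertion to hold. When it holds, it does so over every base as above, and with a homogeneous generator.

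The proof has two parts. First, we show that the Witt groups of a cellular scheme over $\Z$ are free as soon as certain dimensions agree. These are the dimension of the Tate cohomology of its K-group, and the dimensions of the cohomology of its real points in all characteristics other than two. Second, for a flag variety, we bound each of these by the dimension of a Koszul homology algebra, and we show that all the bounds coincide. The description of Tate cohomology by fixed weights comes from \cite{Z2,Z1,HZ}, and conjugacy classes of involutions already play a central role in \cite{HZ}. On the real side we use Cartan's model, as is done for type $A$ in \cite{Ma}. For a cellular approach to the homology of real flag manifolds, see \cite{LR}.

The second part uses the classification of root systems, though all calculations can be done by hand. We do not construct geometric representatives of the basis elements, and we do not determine the ring structure.

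\section{Statement of the results}
All schemes are regular, noetherian, separated and of finite Krull dimension. By a \textbf{base} we mean a non-empty such scheme $S$ on which two is invertible.

Let $G$ be a split semisimple group over $\Z$, which we may take to be simply connected. We write $\Lambda$ for its weight lattice, $\Sigma$ for the set of simple roots and $\omega_\alpha$ for the fundamental weights. Fix $\Theta\subset\Sigma$, let $P$ be the associated parabolic subgroup, and put $X=G/P$. We identify $\Pic(X)$ with the character group of $P$, which has basis $\{\omega_\beta\mid\beta\notin\Theta\}$. Witt groups depend only on the class of the twist in $\Pic(X)/2$.

\subsection{A freeness theorem}
A line bundle $\lb$ on $X$ gives a real line bundle on $X(\R)$. We write $\Q(\lb)$ for its local system of orientations, and similarly for other coefficients. Put $b_j(\lb):=\dim H^j(X(\R);\Q(\lb))$.

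\begin{thmF}\label{thm:free}
There are homogeneous classes $\xi_1,\dots,\xi_b\in\W^\bullet(X_{\Z[1/2]},\lb)$ whose pull-backs form a basis of the $\W^\bullet(S)$-module $\W^\bullet(X_S,\lb)$ for every base $S$. The number of classes of degree $i\in\Z/4$ is $\sum_{j\equiv i}b_j(\lb)$. Moreover, $H^*(X(\R);\Z(\lb))$ has no odd torsion.
\end{thmF}
A formula for the $b_j(\lb)$ is given in Section~\ref{sec:degrees}.

\begin{cor}\label{cor:GW}
Let $d_j$ be the degree of $\xi_j$, and let $b+2m$ be the number of Bruhat cells of $X$. For every base $S$ and every $n$, there is an equivalence of spectra
\[
\GW^{[n]}(X_S,\lb)\simeq\bigoplus_{j=1}^b\GW^{[n-d_j]}(S)\oplus\K(S)^{\oplus m}.
\]
\end{cor}

\subsection{A vanishing theorem}
Let $w_\Theta$ be the longest element of the Weyl group of $\Theta$. The involution $\sigma:=-w_\Theta$ of $\Lambda$ permutes $\Theta$. For each $\sigma$-fixed $\teta\in\Theta$, the weight $\omega_\teta-\sigma\omega_\teta$ is a character of $P$. We denote its class by
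\[
m_\teta\in\Pic(X)/2.
\]
These are the classes listed by the marking scheme of \cite[\S1.3]{Z1}. Let $\mathfrak L$ be their span.

\begin{thmV}\label{thm:van}
For every base $S$, the group $\W^\bullet(X_S,\lb)$ is non-zero if and only if the class of $\lb$ lies in $\mathfrak L$.
\end{thmV}

\subsection{A structure theorem}
Call a $\sigma$-fixed root $\teta\in\Theta$ \textbf{isolated} if $m_\teta$ does not lie in the span of the $m_{\teta'}$ with $\teta'\neq\teta$.

\begin{thmS}\label{thm:str}
Let $S$ be a base, and suppose that the class of $\lb$ lies in $\mathfrak L$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\W^\bullet(X_S,\lb)$ is a cyclic $\W^\bullet(X_S)$-module.
\item[(ii)] It is free of rank one on a homogeneous element of degree $0$ or $2$.
\item[(iii)] The class of $\lb$ is a sum of classes $m_\teta$ with $\teta$ isolated.
\end{enumerate}
\end{thmS}

\begin{rem}
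For the Grassmannian of planes in four-space, both roots in $\Theta$ have $m_\teta=[\mathcal O(1)]$, so (iii) fails for $\mathcal O(1)$. This contradicts \cite[Theorem~1.1]{Z1}. The gap is in the proof of Proposition~4.7 there: two non-negative solutions of an inhomogeneous linear system need not differ by a non-negative solution of the homogeneous one. We use neither that proposition nor its consequences.
\end{rem}

\section{From Witt groups to dimension counts}
In this section, $X$ is any \textbf{cellular scheme over $\Z$}. By this we mean a smooth $\Z$-scheme with a filtration by open subschemes $X=U_0\supset U_1\supset\dots\supset U_s=\emptyset$ such that each $Z_k=U_k-U_{k+1}$ is an affine space over $\Z$. Split flag varieties are of this kind. We put $R:=\Z[\frac12]$.

\subsection{Witt groups of cellular schemes}
The group $\K_0(X)$ is free on the cells, we have $\K(X_S)\simeq\K_0(X)\otimes\K(S)$, and the $\K_0$-localization sequences of the pairs $(U_k,U_{k+1})$ are short exact. Let $*$ be the involution of $\K_0(X)$ induced by $\mathcal Hom(-,\lb)$. Its Tate cohomology groups are
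\[
h^i(X,\lb):=\frac{\ker(1-(-1)^i*)}{\operatorname{im}(1+(-1)^i*)}\quad(i\in\Z/2),\qquad h^\bullet:=h^0\oplus h^1.
\]
We write $\W^{i,i+2}$ for $\W^i\oplus\W^{i+2}$.

\begin{thm}[{\cite[Theorem~2.3]{Z1}}]\label{thm:Z}
If $k$ is an algebraically closed field of characteristic not two, forgetting the form induces isomorphisms $\phi\colon\W^{i,i+2}(X_k,\lb)\to h^i(X,\lb)$, compatible with products.
\end{thm}

We will need to pass through the prime two. So let $\LL_Z(Y,\lb)$ be the symmetric L-theory spectrum of perfect complexes on a scheme $Y$ with support in $Z$, and put $\W^i_Z(Y,\lb):=\pi_{-i}\LL_Z(Y,\lb)$. These are Balmer's groups when two is invertible. We use the following facts from \cite{CDH,CHN}, which hold without that assumption.
\begin{itemize}
\item $\LL(S)$ is a commutative ring spectrum. For $Y$ over $S$, the spectra $\LL_Z(Y,\lb)$ are modules over it, compatibly with pull-back.
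\item $\LL$ has localization fibre sequences and is $\mathbb A^1$-invariant.
\item For $Z$ regular of codimension $c$ with normal bundle $\mathcal N$, push-forward is an isomorphism $\W^{i-c}(Z,\lb\otimes\det\mathcal N)\cong\W^i_Z(Y,\lb)$.
\item There is a natural fibre sequence $\K_{hC_2}\to\GW\to\LL$ and a natural map $\LL\to\K^{tC_2}$.
\end{itemize}
Truncating $\K$ to $\K_0$ in the last map, we see that the forgetful map $\phi\colon\W^i\to h^i$ is induced by a natural map of spectra.

\begin{lem}\label{lem:bc}
For any morphism of schemes $S'\to S$, the canonical map
\[
\LL(X_S,\lb)\otimes_{\LL(S)}\LL(S')\to\LL(X_{S'},\lb)
\]
is an equivalence.
\end{lem}
\begin{proof}
Line bundles on $Z_k$ are trivial. Hence the L-spectrum of $(U_k)_S$ with support in $(Z_k)_S$ is a free $\LL(S)$-module on the push-forward $\theta_k$ of the unit form. This class is defined over $\Z$. The claim follows by induction over the cells.
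\end{proof}

\subsection{The residue at two}
Recall that $\W^\bullet(R)=\W^0(R)=\Z\oplus\Z/2\cdot\epsilon$, where $\epsilon=\langle2\rangle-1$ and $\epsilon^2=0$. Neither $\R$ nor $\CC$ detects $\epsilon$. We detect it using the model of $X$ over $\Z$.

Restriction and push-forward identify $\K_0(X)$ with the K-group of complexes on $X$ supported on $X_{\F_2}$. This identification changes the involution by a sign. The boundary map and the forgetful map therefore define
\[
\partial\colon\W^i(X_R,\lb)\to\W^{i+1}_{X_{\F_2}}(X,\lb)\to h^i(X,\lb).
\]
The same definition applies to $U_k$, with or without support in $Z_k$.

\begin{prop}\label{prop:res}
We have $\partial(\epsilon x)=\phi(x)$ for all $x$. Base change to $\R$ and $\partial$ induce isomorphisms
\[
\W^{i,i+2}(X_R,\lb)\xrightarrow{\ \cong\ }\W^{i,i+2}(X_\R,\lb)\oplus h^i(X,\lb).
\]
\end{prop}
\begin{proof}
After multiplication by a power of $4$, a form representing $x$ extends to a possibly degenerate symmetric form $\psi$ on a perfect complex $E$ over $X$. Then $\partial x$ is the class of the cone of $\psi$, and $\partial(\langle2\rangle x)$ is the class of the cone of $2\psi$. By the octahedral axiom, the difference is the class of the cone of $2\colon E\to E$. This corresponds to $[E]=\phi(x)$. The argument also works for $U_k$ and with supports.

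Both components of the displayed map come from natural maps of spectra, so they commute with the long exact sequences of the pairs $(U_k,U_{k+1})$. By the Five Lemma, it suffices to treat the groups of $U_k$ with support in $Z_k$. There the map is $\W(R)\theta_k\to\Z\oplus\Z/2$, with $\theta_k\mapsto(1,0)$ and $\epsilon\theta_k\mapsto(0,1)$.
\end{proof}

\subsection{A criterion for freeness}
Witt groups of smooth real varieties are represented by an $\eta$-periodic motivic ring spectrum \cite{Ho,CHN}. Up to a shift, the groups twisted by $\lb$ are those of the Thom space of $\lb$. After inverting two, the class $[-1]$ acts invertibly on this spectrum. By Bachmann's theorem \cite{Ba}, real realization is a monoidal equivalence from $\mathrm{SH}(\R)$ with $[-1]$ inverted to $\mathrm{SH}$. So $\W^*(X_\R,\lb)[\frac12]$ is the value on the real Thom space of a multiplicative cohomology theory with coefficients $\Z[\frac12][v^{\pm1}]$, $|v|=4$ (compare \cite{KSW}). We obtain a multiplicative Atiyah--Hirzebruch spectral sequence
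\begin{equation}\label{eq:AH}
H^*(X(\R);\Z[\tfrac12](\lb))[v^{\pm1}]\Longrightarrow\W^*(X_\R,\lb)[\tfrac12]
\end{equation}
with torsion differentials. We also obtain a multiplicative Chern--Dold isomorphism
\begin{equation}\label{eq:CD}
\W^\bullet(X_\R,\lb)\otimes\Q\cong H^*(X(\R);\Q(\lb)),
\end{equation}
which respects degrees modulo four.

From now on, $p$ is a prime or zero, and $\F_0:=\Q$. Put
\[
\beta_p(\lb):=\begin{cases}\dim H^*(X(\R);\F_p(\lb))&\text{if }p\ne2,\\ \dim h^\bullet(X,\lb)&\text{if }p=2.\end{cases}
\]

\begin{thm}\label{thm:crit}
We have $\beta_p(\lb)\geq\beta_0(\lb)$ for all $p$. If equality holds for all $p$, then the conclusions of Theorem~\ref{thm:free} hold for $(X,\lb)$, and $\W^\bullet(X_\R,\lb)/2\cong h^\bullet(X,\lb)$.
\end{thm}
\begin{proof}
For odd $p$, the inequality follows from the universal coefficient theorem. Equality means that $H^*(X(\R);\Z(\lb))$ has no $p$-torsion.

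The group $M:=\W^\bullet(X_\R,\lb)$ is finitely generated, by induction over the cells, and has rank $\beta_0(\lb)$ by \eqref{eq:CD}. The $\LL(\R)$-module $\LL(\CC)$ is the cofibre of multiplication by $2$, as one sees on homotopy groups. Lemma~\ref{lem:bc} and Theorem~\ref{thm:Z} therefore give an exact sequence
\[
0\to M/2\xrightarrow{\phi}h^\bullet(X,\lb)\to\{x\in M\mid 2x=0\}\to0.
\]
So $\beta_2\geq\beta_0$, and equality means that $M$ has no two-torsion.

Assume all the equalities. Then \eqref{eq:AH} collapses, so $M$ has no odd torsion either. Thus $M$ is free, with graded ranks given by \eqref{eq:CD}. By Proposition~\ref{prop:res}, a homogeneous basis of $M$ lifts to homogeneous classes $\xi_j$ over $R$. The isomorphism of that proposition sends $\epsilon\xi_j$ to $(0,\phi(\xi_j))$, and the $\phi(\xi_j)$ form a basis of $h^\bullet(X,\lb)$. Hence the $\xi_j$ form a $\W(R)$-basis of $\W^\bullet(X_R,\lb)$. This means that $\LL(X_R,\lb)$ is a free $\LL(R)$-module on the $\xi_j$. Now apply Lemma~\ref{lem:bc}.
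\end{proof}

\section{Characteristic rings}
We return to $X=G/P$. Let $G_\Theta$ be the derived group of the Levi subgroup of $P$, which is simply connected. Let $r(\Theta)$ be the number of $\sigma$-orbits on $\Theta$. For an orbit $o$, put $\omega_o:=\sum_{\teta\in o}\omega_\teta$. Put $m_o:=m_\teta$ if $o=\{\teta\}$, and $m_o:=0$ otherwise.

For each $p$, we will define an augmented polynomial $\F_p$-algebra $B_\Theta$ on $r(\Theta)$ generators. It carries a grading by $\Pic(X)/2$, which we call the \textbf{twist}. There are finite restriction maps $B_\Theta\to B_I$ for $I\subset\Theta$, and the image of $B_\Sigma$ has twist zero.

\subsection{Characteristic different from two}
Let $K_\Theta\subset G_\Theta(\R)$ be the maximal compact subgroup fixed by the Chevalley involution. It is connected of rank $r(\Theta)$. Table~\ref{tab:K} lists these groups up to coverings of two-power degree, which we may ignore. None of them has odd torsion. So for $p\neq2$,
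\[
B_\Theta:=H^*(BK_\Theta;\F_p)
\]
is a polynomial ring on the usual characteristic classes, and the restriction maps are finite. The \textbf{weight} of a class is half its degree.

\begin{table}[ht]\centering
\begin{tabular}{llll}
\toprule
type&$K$&action of $\pi_0(G^{\rm ad}(\R))$&non-invariant generators\\\midrule
$A_{n-1}$&$\SO(n)$&a reflection&$e$ ($n$ even)\\
$B_n$&$\SO(n)\times\SO(n+1)$&a pair of reflections&$e$\\
$C_n$&$\mathrm U(n)$&conjugation&$c_1,c_3,\dots$\\
$D_n$&$\SO(n)\times\SO(n)$&swap; a pair of reflections&$p_i-p_i'$; $e\pm e'$ ($n$ even)\\
$E_6$&$\Sp(4)$&trivial\\
$E_7$&$\SU(8)$&conjugation&$c_3,c_5,c_7$\\
$E_8$&$\SO(16)$&trivial\\
$F_4$&$\Sp(3)\times\Sp(1)$&trivial\\
$G_2$&$\SO(4)$&trivial\\\bottomrule
\end{tabular}
\caption{Maximal compact subgroups of split groups. The symbols $c_i$, $p_i$ and $e$ denote Chern, Pontryagin and Euler classes.}\label{tab:K}
\end{table}

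The map $K_\Sigma/K_\Theta\to X(\R)$ is a Galois covering. Its group $\{\pm1\}^{\Sigma-\Theta}$ is generated by the elements $\beta^\vee(-1)$ and is dual to $\Pic(X)/2$. Thus
\begin{equation}\label{eq:cover}
H^*(K_\Sigma/K_\Theta;\F_p)=\bigoplus_{\lambda\in\Pic(X)/2}H^*(X(\R);\F_p(\lambda)).
\end{equation}
The same group acts on $K_\Theta$ by conjugation. The eigenspaces in $B_\Theta$ define the twist.

\begin{lem}\label{lem:twist}
$B_\Theta$ has homogeneous polynomial generators $x_o$ of twists $m_o$.
\end{lem}
\begin{proof}
Let $\bar\omega_o$ be the orthogonal projection of $\omega_o$ to $\Q\Theta$. Then $m_o\equiv2\bar\omega_o$ modulo $2\Lambda$. So we want $\chi(-1)$ to act on $x_o$ by $(-1)^{\langle2\bar\omega_o,\chi\rangle}$ for every coweight $\chi$ of $G_\Theta$. We may assume that $\Theta$ is connected.

The action factors through $\pi_0(G^{\rm ad}_\Theta(\R))$. The formula just given identifies the characters of this group with the two-torsion in the quotient of the weight lattice by the root lattice. The $\bar\omega_o$ outside the root lattice are the middle weight of $A_{2k-1}$, the spin weight of $B_n$, the odd-numbered weights of $C_n$, the odd-numbered non-spin weights of $D_n$, the two half-spin weights of $D_n$ for $n$ even, and three weights of $E_7$. Their characters are those of the generators in the last column of Table~\ref{tab:K}.
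\end{proof}

\subsection{Characteristic two}
For $p=2$, let $B_\Theta$ be the Tate cohomology ring $h^0(\Rep(G_\Theta))$ of the representation ring with its duality. We recall its structure; compare \cite[\S\S3--4]{Z1} and \cite{HZ}.

The orbit sums $S(\delta)$ of the dominant weights of $G_\Theta$ form a basis of $\Rep(G_\Theta)$, and $S(\delta)^*=S(\sigma\delta)$. So $h^1$ vanishes, and the $S(\delta)$ with $\sigma\delta=\delta$ form a basis of $B_\Theta$. Put $x_o:=S(\omega_o)$, and write $x^\delta:=\prod x_o^{a_o}$ for $\delta=\sum a_o\omega_o$. Then
\begin{equation}\label{eq:tri}
x^\delta=S(\delta)+(\text{terms }S(\delta')\text{ with }\delta'\text{ below }\delta\text{ in the dominance order}).
\end{equation}
Hence $B_\Theta=\F_2[x_o]$. The augmentation is the rank modulo two, and it kills the $x_o$.

The map $y\mapsto yy^*$ is a natural ring homomorphism $\Rep\to h^0(\Rep)$, which squares self-dual elements. Since $\Rep(G_I)$ is integral over $\Rep(G_\Theta)$, it follows that $B_I$ is finite over $B_\Theta$.

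For a character $\lambda$ of $P$, the $\lambda$-twisted duality likewise permutes the orbit sums in $\Rep(P)$. The fixed ones belong to the $\Theta$-dominant $\delta\in\Lambda$ with $\delta-\sigma\delta=\lambda$. Adding a character $\mu$ of $P$ to $\delta$ changes $\delta-\sigma\delta$ by $2\mu$. So restriction to $G_\Theta$ is an isomorphism
\begin{equation}\label{eq:B2}
\bigoplus_{\lambda\in\Pic(X)/2}h^\bullet(\Rep(P),\lambda)\cong B_\Theta,
\end{equation}
where $\lambda$ runs through a set of representatives. This defines the twist. Again $x_o$ has twist $m_o$.

\subsection{Koszul homology}
For any $p$, let $\mathfrak a\subset B_\Theta$ be the ideal generated by the augmentation ideal of $B_\Sigma$. Define
\begin{align*}
Q&:=B_\Theta/\mathfrak a,&N_p&:=\dim Q,&c&:=r(\Sigma)-r(\Theta),\\
T&:=\Tor^{B_\Sigma}_*(B_\Theta,\F_p),&\tau_p&:=\dim T.
\end{align*}
We add the argument $(\Sigma,\Theta)$ when needed. Thus $T$ is the Koszul homology of a sequence of $r(\Sigma)$ generators of $\mathfrak a$. A subscript $\lambda$ denotes the part of twist $\lambda$.

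\begin{prop}\label{prop:ss}
There is a spectral sequence from $T_\lambda$ to $H^*(X(\R);\F_p(\lambda))$ if $p\neq2$, and to $h^\bullet(X,\lambda)$ if $p=2$. It is compatible with multiplication by $B_\Theta$, and $\Tor_j$ contributes in degrees of the parity of $j$. For $p=0$, the algebra $T$ is isomorphic to \eqref{eq:cover}, compatibly with twists. In particular,
\begin{equation}\label{eq:ineq}
\tau_0=\sum_\lambda\beta_0(\lambda)\leq\sum_\lambda\beta_p(\lambda)\leq\tau_p.
\end{equation}
\end{prop}
\begin{proof}
For $p\ne2$, take the Eilenberg--Moore spectral sequence of $K_\Sigma/K_\Theta\to BK_\Theta\to BK_\Sigma$. The statement for $p=0$ is Cartan's theorem \cite{Ca}.

For $p=2$, write $\Rep(G)=\Z[y_\alpha\mid\alpha\in\Sigma]$ with generators of rank zero that are permuted by the duality. Then $B_\Sigma$ is polynomial on the products $y_o=\prod_{\alpha\in o}y_\alpha$ over the orbits $o\subset\Sigma$. The ring $\Rep(P)$ is free over $\Rep(G)$ \cite{St}, and $\K_0(X)=\Rep(P)/(y_\alpha)$ \cite{Pa}. So the Koszul complex $\Rep(P)\otimes\bigwedge\Z^\Sigma$ resolves $\K_0(X)$. The resolution is equivariant if the involution acts by the twisted duality on $\Rep(P)$ and permutes the basis of $\Z^\Sigma$.

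Filter this complex by the number of orbits that occur in an exterior monomial, and take Tate hypercohomology. If $o$ has two elements, then $\bigwedge^1\Z^o$ is an induced module, and its tensor products have no Tate cohomology. Hence only the top exterior power of each occurring orbit contributes. The first page thus has one copy of $h^\bullet(\Rep(P),\lambda)$ for each set of orbits.

The component of the first differential that removes $o$ is multiplication by $y_o$. This is clear for a singleton. For $o=\{\alpha,\alpha'\}$, the boundary of $e_\alpha\wedge e_{\alpha'}$ is $(1-*)(y_\alpha e_{\alpha'})$, and the boundary of $y_\alpha e_{\alpha'}$ is $y_o$. So the first page is the Koszul complex of the $y_o$. By \eqref{eq:B2}, the second page is $T_\lambda$.
\end{proof}

\begin{lem}\label{lem:count}
The number $\tau_p/2^c$ depends only on the ideal $\mathfrak a\subset B_\Theta$. It equals $N_p$ if $\mathfrak a$ can be generated by $r(\Theta)+2$ elements. This is the case if $c\leq2$, or if $Q$ is generated by one of the variables of $B_\Theta$.
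\end{lem}
\begin{proof}
Adding a redundant generator doubles the dimension of Koszul homology. This proves the first claim. Now take $r(\Theta)+2$ generators. Since $Q$ has finite length, the only Koszul homology groups are $H_0=Q$, $H_1$ and $H_2\cong\mathrm{Ext}^{r(\Theta)}_{B_\Theta}(Q,B_\Theta)$. The outer two have dimension $N_p$, and the Euler characteristic is zero. So the total dimension is $4N_p$. Finally, if $Q$ is generated by a variable $z$, then $\mathfrak a$ is generated by a polynomial in $z$ and one relation for each other variable.
\end{proof}

\begin{lem}\label{lem:red}
Let $I\subset\Theta\subset\Sigma$.
\begin{enumerate}
\item[(a)] If $r(I)=r(\Theta)$, then $B_I$ is faithfully flat over $B_\Theta$. Its rank is the quotient $w$ of the orders of the Weyl groups of $K_\Theta$ and $K_I$. Hence $N_p(\Sigma,I)=wN_p(\Sigma,\Theta)$ and $\tau_p(\Sigma,I)=w\tau_p(\Sigma,\Theta)$.
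\item[(b)] If $N_p(\Sigma,\Theta)=1$, then $N_p(\Sigma,I)=N_p(\Theta,I)$ and $\tau_p(\Sigma,I)=2^{r(\Sigma)-r(\Theta)}\tau_p(\Theta,I)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A finite map between polynomial rings of equal dimension is faithfully flat. Let $Y$ be the flag variety of $(\Theta,I)$. Its spectral sequence consists of $\Tor_0$ only, so the rank is the Euler characteristic of the abutment, summed over all twists. For $p\neq2$ this is $\chi(K_\Theta/K_I)=w$. For $p=2$, the number $\dim h^0(Y,\lambda)-\dim h^1(Y,\lambda)$ is the trace of the involution on $\K_0(Y)$. The involution acts by $(-1)^i$ on the $i$-th quotient of the codimension filtration, so its trace is $\chi(Y(\R))$. The sum over $\lambda$ is again $\chi(K_\Theta/K_I)$.

(b) The pairs $(\Sigma,I)$ and $(\Theta,I)$ define the same ideal of $B_I$. Apply Lemma~\ref{lem:count}.
\end{proof}

\section{Independence of the characteristic}\label{sec:count}
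This section is devoted to the following result.
\begin{thm}\label{thm:count}
For every pair $(\Sigma,\Theta)$, the number $N=N_p$ is independent of $p$, and $\tau_p=2^cN$.
\end{thm}
We may assume that $\Sigma$ is connected. Whenever Lemma~\ref{lem:count} applies for all $p$, it suffices by \eqref{eq:ineq} to prove $N_p\leq N_0$.

Each $\Theta$ has a \textbf{core}, that is, a subset $I$ with $|I|=r(I)=r(\Theta)$. To find one, replace each component $A_l$ by $\lceil l/2\rceil A_1$, each $D_{2l+1}$ by $D_{2l}$, and $E_6$ by $D_4$. Subsets that are conjugate under the Weyl group have the same invariants. By Lemma~\ref{lem:red}(a), it therefore suffices to treat one $\Theta$ for each conjugacy class of cores. The case $\Theta=\Sigma$ is trivial, and so is $\Theta=\emptyset$.

\subsection{The classical types}
We first name generators. For $\SL_n$, we define a monic polynomial $F$ of degree $\lfloor n/2\rfloor$ and, if $n$ is even, a class $e$ with $e^2=F(0)$. For $p\neq2$, these are the Pontryagin polynomial and the Euler class. For $p=2$, use the standard weights $\varepsilon_i$ of a classical group to form
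\[
\Phi_n(u):=\prod_{i=1}^n\bigl(u+2+\mathrm e^{\varepsilon_i}+\mathrm e^{-\varepsilon_i}\bigr).
\]
Let $\lambda^i$ be the exterior powers of the standard representation of $\SL_n$. With $u=t+t^{-1}-2$, the Tate class of $\Phi_n$ is $\sum_i\lambda^i(\lambda^i)^*t^{2i-n}$. It thus has the form $F(u^2)$ or $uF(u^2)$, and we take $e=\lambda^{n/2}$. For every $p$, the coefficients of $F$ are polynomial generators of the characteristic ring of $\SL_n$, with $e$ in place of $F(0)$ if $n$ is even.

In type $A$, it follows that restriction from $\SL_n$ to $\SL_{2k+1}$ is surjective, so $N_p=1$. These subgroups and $\SL_n$ itself account for all cores.

In types $B_n$, $C_n$ and $D_n$, we may assume that $G_\Theta$ is the product of $\SL_{2k}$ and the group of rank $m$ in the same series. In type $D$ we may take $m$ even; here we also allow the diagram automorphism. Put $j=n-2k-m$ and $l=\lfloor m/2\rfloor$.

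\begin{lem}\label{lem:classical}
For all $p$, and up to signs in type $C$, the ring $Q$ has the following presentation. The generators are $e$, the coefficients of monic polynomials $F$ and $H$ of degrees $k$ and $l$, and the classes listed below. The relations are $F(u)H(u)=u^{k+l}$, $e^2=F(0)$, and those listed below.
\begin{center}
\begin{tabular}{llll}\toprule
type&classes&relations&further relations if $j=0$\\\midrule
$C$&none\\
$B$, $m$ even&$\Delta$&$\Delta^2=H(0)$&$e\Delta=0$\\
$B$, $m$ odd&$\Delta$&$\Delta^2=0$&$e\Delta=0$\\
$D$&$\Delta_\pm$&$\Delta_+\Delta_-=0$, $\Delta_+^2+\Delta_-^2=H(0)$&$e\Delta_+=e\Delta_-=0$\\\bottomrule
\end{tabular}
\end{center}
Here $\Theta\neq\Sigma$. We read $e=1$ if $k=0$, and $\Delta=\Delta_+=1$, $\Delta_-=0$ if $m=0$.
\end{lem}
\begin{proof}
Let $p=2$. In type $C_n$, the coefficients of $\Phi_n$ are polynomial generators. In type $B_n$, the constant coefficient is the square of the spin representation $\Delta$, which replaces it as a generator. In type $D_n$, we have $\Phi_n(0)=(\Delta_++\Delta_-)^2$ and $\Phi_n(-4)=(\Delta_+-\Delta_-)^2$ for the half-spin representations $\Delta_\pm$. So the linear coefficient has Tate class $\Delta_+\Delta_-$. For $n$ even, $\Delta_\pm$ replace the last two coefficients as generators. For $n$ odd, the constant coefficient has class zero and the others are generators.

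The polynomial $\Phi_n$ restricts to $u^jF(u^2)\Phi_m(u)$. Since $F$ is monic, this equals $u^n$ if and only if $\Phi_m(u)=u^{m-2l}H(u^2)$ with $FH=u^{k+l}$. This gives all relations outside the last column. If $j>0$, the self-dual spin representations of $G$ restrict to even multiples. If $j=0$, they restrict to $\sum_i\lambda^i\Delta$, or to $\sum_i\lambda^{2i}\Delta_\pm+\sum_i\lambda^{2i+1}\Delta_\mp$. Only the term containing $\lambda^k=e$ survives in Tate cohomology.

Let $p\neq2$. In type $C$, the same argument applies to the Chern polynomial of $\mathrm U(n)$. In types $B$ and $D$, the two standard representations of $K_\Sigma$ restrict to $\R^{2k}\oplus V_\pm\oplus\R^j$, where $V_\pm$ are the standard representations for the factor of rank $m$. Let $H_\pm$ be the Pontryagin polynomials of $V_\pm$. Both $FH_+$ and $FH_-$ must be powers of $u$. So the pair $H_\pm$ is $(H,H)$ for $m$ even and $(uH,H)$ for $m$ odd. Write $\Delta$ for the Euler class in type $B$, and $\Delta_+\pm\Delta_-$ for the two Euler classes in type $D$. This gives the same relations as before. The Euler classes of $K_\Sigma$ restrict to zero unless $j=0$, in which case they give the last column.
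\end{proof}

Without the last column, the presentation is a complete intersection. So Lemma~\ref{lem:count} applies. To find $N_p$, let $R_{k,l}$ be the ring defined by $FH=u^{k+l}$ alone. It is the cohomology ring of a complex Grassmannian and has dimension $\gamma=\binom{k+l}{k}$ over every field. Its quotients by $F(0)$ and $H(0)$ are $R_{k-1,l}$ and $R_{k,l-1}$, of dimensions $\gamma'=\binom{k+l-1}{l}$ and $\gamma-\gamma'$.

Let $k,m>0$. The complete intersection is free over $R_{k,l}$. A basis consists of the products of $\{1,e\}$ with $\{1\}$, $\{1,\Delta\}$ or $\{1,\Delta_+,\Delta_-,\Delta_+^2\}$, respectively. The relations of the last column kill the basis elements involving both $e$ and a $\Delta$. They kill $F(0)$ times those involving only $\Delta$'s and, for $m$ even, $H(0)e$. These elements span an ideal, so we find:
\begin{center}
\begin{tabular}{lcccc}\toprule
$N_p$&$C$&$B$, $m$ even&$B$, $m$ odd&$D$\\\midrule
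$j>0$&$2\gamma$&$4\gamma$&$4\gamma$&$8\gamma$\\
$j=0$&$2\gamma$&$2\gamma$&$2\gamma+\gamma'$&$2\gamma+2\gamma'$\\\bottomrule
\end{tabular}
\end{center}
If $k=0$ or $m=0$, omit the corresponding factor of the basis. If $m=j=0$ in type $B$ or $D$, then $Q=\F_p$. In every case $N_p$ is independent of $p$.

\subsection{Relations from theta series}
In the exceptional types, we obtain relations for $p=2$ from the theta series of the weight lattice. The \textbf{norm} of a weight is its squared length. In types $E_n$, roots have norm two. Let $\Lambda^\sigma\subset\Lambda\cap\Q\Theta$ be the lattice of $\sigma$-fixed weights.

Discarding all terms that are not fixed by $\sigma$ embeds $B_\Theta$ into the group algebra over $\F_2$ of the $\sigma$-fixed weights of $G_\Theta$. This is a ring homomorphism, because it is the map on Tate cohomology of $\sigma$ induced by taking characters.

\begin{lem}\label{lem:theta}
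For $p=2$ and every real $n>0$, the ideal $\mathfrak a$ contains
\[
t_n:=\sum_{\nu\in\Lambda^\sigma,\ |\nu|^2=n}\mathrm e^\nu.
\]
This element is the sum of all $x^\delta$ with $\delta\in\Lambda^\sigma$ $\Theta$-dominant of norm $n$, and of certain $x^\delta$ with $\delta\in\Lambda^\sigma$ of smaller positive norm.
\end{lem}
\begin{proof}
The sum of the $\mathrm e^\nu$ over all $\nu\in\Lambda$ of norm $n$ is a self-dual element of $\Rep(G)$ of even rank. Its image in $B_\Theta$ is $t_n$, since the terms $\mathrm e^\nu+\mathrm e^{\sigma\nu}$ vanish in Tate cohomology. The second claim follows from \eqref{eq:tri}: a lower dominant weight has smaller norm and the same class modulo $\Z\Theta$. There is no constant term, as $t_n$ lies in the augmentation ideal.
\end{proof}

We number simple roots as Bourbaki does. In types $E_8$, $F_4$ and $G_2$, we have $\Lambda\cap\Q\Theta=\Z\Theta$. In type $E_7$, the lattice $\Lambda$ is generated by the roots and $\frac12(\alpha_2+\alpha_5+\alpha_7)$.

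Subdiagrams of an exceptional diagram with the same type and root lengths are conjugate, except that $3A_1$, $A_3+A_1$ and $A_5$ each form two classes in $E_7$. We write $A_5''=\{2,4,5,6,7\}$ for the class that is not conjugate into $E_6$. We will establish the following values.
\begin{center}
\begin{tabular}{l|l}\toprule
$\Sigma$&$\Theta$ and $N(\Sigma,\Theta)$\\\midrule
$G_2$&either $A_1$: 2\\
$F_4$&$B_3$: 2,\quad $C_3$: 3,\quad $C_2$: 2,\quad $2A_1$: 4,\quad either $A_1$: 2\\
$E_6$&$A_4$: 1,\quad $A_5$: 2\\
$E_7$&$E_6$: 1,\quad $A_5''$: 1,\quad $A_5''+A_1$: 6,\quad $D_5+A_1$: 12,\quad $D_6$: 8\\
$E_8$&$E_6$: 1,\quad $A_6+A_1$: 8,\quad $E_6+A_1$: 8,\quad $D_7$: 12,\quad $E_7$: 8\\\bottomrule
\end{tabular}
\end{center}
These cases suffice. In $E_6$, the cores $3A_1$ and $D_4$ are those of $A_5$ and $E_6$. The others are conjugate into $A_4$ and are covered by Lemma~\ref{lem:red}(b). In $E_7$ and $E_8$, that lemma covers the cores conjugate into $E_6$. The remaining proper cores are $(3A_1)''$, $4A_1$, $D_4+A_1$, $D_6$ in $E_7$, and $4A_1$, $D_4+A_1$, $D_6$, $E_7$ in $E_8$.

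For $p\neq2$, we need the restriction to $K_\Theta$ of the standard representation of $K_\Sigma$. In types $E_n$ it is usually forced by its dimension, since its kernel is finite. We denote representations by their dimensions, and use a prime for a second factor.

\subsection{The smaller exceptional cases}
\paragraph{Type $G_2$.} Here $B_\Theta=\F_p[z]$. For $p\neq2$, both generators of $B_\Sigma$ have weight two, so $\mathfrak a=(z^2)$ by finiteness. For $p=2$, the two roots in $\Lambda^\sigma$ give $z^2\in\mathfrak a$.

\paragraph{Type $F_4$.} For $\Theta=B_3$ or $C_3$ we have $c=1$. Let $p\neq2$, and let $\pm y_i$ and $\pm s$ be the standard weights of $\Sp(3)$ and $\Sp(1)$. Then $B_\Sigma$ is generated by $s^2$ and the symmetric functions of the $y_i^2$. A maximal torus of $K_\Theta$ and the centre of the Levi subgroup form a Cartan subgroup with one-dimensional split part. Its real root is short for $B_3$ and long for $C_3$. By a Cayley transform, the maximal torus of $K_\Theta$ is the connected kernel of a non-compact root of that length. We may take $s-y_3$ and $s+y_1+y_2+y_3$, respectively.

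For $B_3$, we get $B_\Theta=\F_p[y_1^2,y_2^2,y_3^2]$ and $\mathfrak a=(y_3^2,\,y_1^2+y_2^2,\,y_1^2y_2^2)$. So $N_p=2$. For $C_3$, the ring $B_\Theta$ consists of the symmetric functions of the $y_i$, and
\begin{equation}\label{eq:C3}
\mathfrak a=(c_2,\ c_1^2,\ c_1c_3,\ c_3^2).
\end{equation}
So $N_p=3$. This ideal is generated by all classes of positive even weight, so we may take the $c_i$ to be the Chern classes of $\mathrm U(3)$.

Let $p=2$. For $B_3$, we have $\Lambda^\sigma=\Z^3$ and $(t_1,t_2,t_3)=(x_1,x_2,x_3^2)$. For $C_3$, the lattice consists of the vectors in $\Z^3$ of even sum. The elements $t_2,t_4,t_6,t_{12}$ are the generators in \eqref{eq:C3}, where the $c_i$ are the coefficients of $\Phi_3$. So $N_2\leq N_0$ in both cases. It follows that \eqref{eq:C3} also holds for $p=2$.

The other proper non-empty cores are conjugate into $C_3$. Restricting \eqref{eq:C3} as in Lemma~\ref{lem:classical} gives the complete intersections $(c_1^2,c_2)$, $(e^2,c_1^2)$, $(c_1^2)$ and $(e^2)$, for every $p$.

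\paragraph{$A_5$ and $A_4$ in $E_6$.} For $A_5$ we have $c=1$. The map $\SU(4)\to\Sp(4)$ is $4+4^*$, which gives $\mathfrak a=(c_2,c_4,c_3^2)$. For $p=2$, the lattice $\Lambda^\sigma$ is spanned by three orthogonal roots. Its non-zero dominant weights of norm at most six are $\omega_1+\omega_5$, $\omega_2+\omega_4$ and $2\omega_3$ in the numbering of $A_5$, of norms $2,4,6$. So $N_2\leq2$. Thus $Q=\F_p[e]/(e^2)$ for all $p$. Restriction to $A_4$ is surjective and kills $e$, so $N_p(E_6,A_4)=1$.

\paragraph{$E_6$ in $E_7$ and $E_8$.} The maps $\Sp(4)\to\SU(8)\to\SO(16)$ are the standard ones, so $N_p=1$ for $p\neq2$. For $p=2$, the lattice $\Lambda^\sigma$ is a root lattice of type $D_4$. The four weights $\omega_o$ are its only dominant weights of norms $2,4,6,12$. So $N_2=1$.

\paragraph{$A_5''$ in $E_7$.} For $D_6\subset E_7$, the map $\SU(4)\times\SU(4)\to\SU(8)$ is $4+4'$. The two subdiagrams $A_5\subset D_6$ give the diagonal $\SU(4)$ and its twist by conjugation in one factor. The one conjugate into $E_6$ yields $4+4^*$, so $A_5''$ yields $4+4$. Hence $N_p=1$ for $p\neq2$. For $p=2$, the lattice $\Lambda^\sigma$ now contains $\omega_3$ as well, and $t_{3/2},t_2,t_4$ give $N_2=1$.

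\medskip
Next we consider diagrams $\Theta=\Theta'+A_1$, and write $B_\Theta=B_{\Theta'}[z]$. If $N_p(\Sigma,\Theta')=1$ and $z$ is nilpotent in $Q$, then $z$ generates $Q$, and Lemma~\ref{lem:count} applies. For $p=2$, write $s_n$ for the element $t_n$ of $\Theta'$, with $s_0=1$. For $A_5''+A_1$, $E_6+A_1$ and $D_5+A_1$ we then have
\begin{equation}\label{eq:ts}
t_n=s_n+s_{n-2}z^2+s_{n-8}z^4\qquad(n\leq12\text{ even}).
\end{equation}
For $p\neq2$ we use the following identity. If $g$ is an even monic quartic, the coefficient of $t^6$ in $g(t+z)g(t-z)$ vanishes if and only if $g=t^4+2z^2t^2+\text{const}$. In that case, with $\kappa=g(z)$,
\begin{equation}\label{eq:quartic}
g(t+z)g(t-z)=t^8+2\kappa t^4+(16z^2\kappa-64z^6)t^2+\kappa^2.
\end{equation}

\paragraph{$A_5''+A_1$ in $E_7$.} The circle acts on $4+4$ with weights $\pm z$. So the relations are $g(t+z)g(t-z)=t^8$, where $g$ is the Chern polynomial of $\SU(4)$. The coefficient of $t^5$ forces $g$ to be even, and \eqref{eq:quartic} gives $Q=\F_p[z]/(z^6)$. For $p=2$, we have $s_6=t_{3/2}^2=0$ in $Q$, while \eqref{eq:ts} gives $s_6=z^6$. So $N_2\leq6$.

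\paragraph{$E_6+A_1$ in $E_8$.} The circle lies in the centralizer $\Sp(1)$ of $\Sp(4)\subset\SO(16)$. Let $g$ be the Chern polynomial of $\Sp(4)$, an even octic. The relations are $g(t+z)g(t-z)=t^{16}$ and, from the Euler class, $g(z)=0$. The latter and the relations of weights $2,4,6$ give
\[
g=t^8+4z^2t^6-2z^4t^4+52z^6t^2-55z^8.
\]
Then
\[
g(t+z)=t^8+8zt^7+32z^2t^6+80z^3t^5+128(z^4t^4+z^5t^3+z^6t^2+z^7t),
\]
and the coefficient of $t^8$ in $g(t+z)g(t-z)$ is $2^{11}z^8$. So $Q=\F_p[z]/(z^8)$. For $p=2$, we have $s_8=s_2^2$, because the vectors of norm eight in the $D_4$-lattice are twice the roots. By \eqref{eq:ts}, we get $s_2=z^2$ and $s_6=z^6$ in $Q$, and then $t_8=z^8$. So $N_2\leq8$.

\paragraph{$A_6+A_1$ in $E_8$.} By Lemma~\ref{lem:red}, we have $N_p(E_8,A_5)=2$ and hence $N_p(E_8,A_6)=1$. The subdiagram $A_5+A_1$ is conjugate into $E_6+A_1$, so $z^8=0$ in $Q(E_8,A_5+A_1)$. By faithful flatness, $z^8=0$ in $Q(E_8,A_6+A_1)$. Thus $N_p\leq8$ for all $p$. For $p=0$, the relations of weights $2,4,6$ eliminate the generators of $B_{A_6}$, and all other relations have weight at least eight. So $N_0=8$.

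\subsection{The four remaining cases}
In these cases $c\leq2$, so only $N_p$ has to be found. We will show that for $p\neq2$ the ring $Q$ has the presentation in Table~\ref{tab:four}. For $p=2$, we will show that $Q$ has three generators satisfying relations with the same leading forms, except that all coefficients are replaced by $1$. Leading forms are the terms of highest weight, for the weights in the table.

\begin{table}[ht]\centering\small
\begin{tabular}{llll}\toprule
pair&variables; weights&relations&spanning set\\\midrule
$E_7,D_6$&$a,b,d$; $2,3,4$&$ab,\ b^2-ad,\ bd,\ d^2-a^4$&$a^{0..4},\ b,\ d,\ ad$\\
$E_7,D_5+A_1$&$z,a,b$; $1,2,4$&$az,\ bz,\ ab+32z^6,\ a^4-4b^2$&$z^{0..6},\ a^{1..4},\ b$\\
$E_8,E_7$&$a,b,d$; $3,5,7$&$ab,\ b^2+2ad,\ a^4-8bd,\ d^2$&$a^{0..4},\ b,\ d,\ ad$\\
$E_8,D_7$&$a,d,h$; $1,2,3$&$ah,\ d^2-a^4,\ dh+2a^3d,\ h^2-4a^6$&$a^{0..6},\ a^{0..3}d,\ h$\\\bottomrule
\end{tabular}
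\caption{The four remaining rings. The symbol $a^{i..j}$ stands for $a^i,\dots,a^j$.}\label{tab:four}
\end{table}

This will finish the proof. Indeed, the listed monomials span for any non-zero values of the coefficients. So $N_p\leq8,12,8,12$, respectively, for all $p$. For $p=0$, the Koszul complex of the four relations has homology $H_0=Q$ and $H_1$ only. Its graded Euler characteristic is $\prod(1-q^{r_i})/\prod(1-q^{w_j})$, where the $r_i$ and $w_j$ are the weights of the relations and of the variables. So $N_0$ is at least the sum of the positive coefficients of this polynomial. The positive parts are, in order,
\begin{gather*}
1+q^2+q^3+2q^4+2q^6+q^8,\qquad 1+q+2q^2+q^3+3q^4+q^5+2q^6+q^8,\\
1+q^3+q^5+q^6+q^7+q^9+q^{10}+q^{12},\qquad 1+q+2q^2+3q^3+2q^4+2q^5+q^6.
\end{gather*}
Hence $N_0=8,12,8,12$.

\paragraph{$D_6$ in $E_7$.} For $p\neq2$, the product of the two Chern polynomials is $t^8$. The relations of weights $2,3,4$ let us write them as
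\[
t^4+\tfrac12a^2\pm(at^2+bt-\tfrac12d).
\]
The remaining coefficients give the relations in the table.

For $p=2$, the lattice $\Lambda^\sigma$ is generated by the roots of $D_6$ and one half-spin weight. The relations $t_{3/2}$ and $t_2$ kill that half-spin variable and $x_2$, in the numbering of $D_6$. Put $a=x_1$, $d=x_3$, and let $b$ be the other half-spin variable. The remaining monomials $x^\delta$ with $\delta\in\Lambda^\sigma$ of norm at most $12$ are:
\[
\begin{array}{c|ccccc}
\text{norm}&7/2&4&6&15/2&12\\\hline
&ab&x_4,\ a^2&ad,\ b^2&bd&d^2,\ a^2x_4
\end{array}
\]
By Lemma~\ref{lem:theta}, we get $ab=0$ and $x_4=a^2$. Then $t_6$, $t_{15/2}$ and $t_{12}$ have the required leading forms.

\paragraph{$D_5+A_1$ in $E_7$.} The map $\Sp(2)\times\Sp(2)\to\SU(8)$ is $4+4'$, and the circle acts with weights $\pm z$. Write the Chern polynomials of the two factors as $g\pm f$, where $g$ is an even quartic and $f=at^2+b$. The relations are
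\[
(g+f)(t+z)\cdot(g-f)(t-z)=t^8.
\]
The coefficient of $t^5$ is $-4az$, and modulo this the coefficient of $t^3$ is $-8bz$. Modulo both, the equation reads $g(t+z)g(t-z)-f(t)^2=t^8$. By \eqref{eq:quartic}, it is equivalent to $2\kappa=a^2$, $ab=-32z^6$ and $\kappa^2=b^2$.

For $p=2$, the lattice $\Lambda^\sigma$ consists of the $(v,j)\in\Z^4\times\Z$ of even coordinate sum, with norm $|v|^2+j^2/2$. The generators $x_1,\dots,x_4$ of $B_{D_5}$ are the elementary symmetric functions of the four elements $\mathrm e^{\varepsilon_i}+\mathrm e^{-\varepsilon_i}$. Put $a=x_1$ and $b=x_3$. Then $t_{3/2}=az$ and $t_{7/2}=bz$. Listing the vectors in $\Z^4$ gives
\[
s_2=x_2,\quad s_4=x_4+a^2,\quad s_6=ab,\quad s_8=x_2^2,\quad s_{12}=b^2+a^2x_4.
\]
By \eqref{eq:ts}, we obtain in turn $x_2=z^2$, $x_4=a^2+z^4$, $ab=z^6$ and $s_{10}=0$. In particular $z^7=0$, and $t_{12}$ becomes $b^2+a^4$.

\paragraph{$E_7$ in $E_8$.} The map $\SU(8)\to\SO(16)$ is the standard one. For the total Chern class $c(t)$, the relations are $c(t)c(-t)=1$ and $c_8=0$. They give $c_2=c_4=0$ and $2c_6=c_3^2$. The rest are those of the table, with $(a,b,d)=(c_3,c_5,c_7)$.

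For $p=2$, the lattice $\Lambda^\sigma$ is the root lattice of $E_7$. The relations $t_2$ and $t_4$ kill $x_1$ and $x_6$. Put $(a,b,d)=(x_7,x_2,x_5)$. From the inverse Cartan matrix, the remaining monomials of norm at most $30$ are:
\[
\begin{array}{cccccccc}
6&8&12&14&20&24&26&30\\\hline
x_3,\,a^2&ab&x_4&ad,\,b^2&bd,\,a^2x_3&a^4,\,x_3^2&a^3b,\,abx_3&d^2,\,a^2x_4
\end{array}
\]
So $x_3=a^2$, $ab=0$ and $x_4\in\F_2a^2$. The leading forms of $t_{14}$, $t_{20}$ and $t_{30}$ are then $ad+b^2$, $bd+a^4$ and $d^2$.

\paragraph{$D_7$ in $E_8$.} The representation of $\Spin(7)\times\Spin(7)$ on $\R^{16}$ has no zero weight, as we see by restricting to $D_6\subset E_7$. So it is $8+8'$. Restricting to $\SU(4)\subset\Spin(7)$ shows that the spin representation has Pontryagin polynomial $A^2-yu$ and Euler class $e$, where $A=u^2+au+e$, and that $a,e,y$ generate $H^*(B\Spin(7);\F_p)$. Their weights are $2,4,6$; in this row of the table all weights are halved. The relations are
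\[
(A^2-yu)(A'^2-y'u)=u^8,\qquad ee'=0.
\]
The coefficients of $u^7$ and $u^6$ give $a'=-a$ and $e+e'=a^2$. Put $d=e'-e$. Then $ee'=0$ means $d^2=a^4$, and $AA'=u^4+adu$. The coefficient of $u^5$ lets us write $y=ad+h$ and $y'=ad-h$. The coefficients of $u^4$, $u^3$ and $u^2$ give $ah$, $dh+2a^3d$ and $h^2-4a^6$ in turn. The coefficient of $u$ is $-a^5d-a^2dh$, which lies in the ideal generated by these.

For $p=2$, the lattice $\Lambda^\sigma$ consists of the vectors in $\Z^6$ of even sum. The generator $x_i$ belongs to $\varepsilon_1+\dots+\varepsilon_i$, and $t_2=x_2$. Put $(a,d,h)=(x_1,x_3,x_5)$. The remaining monomials of norm at most $20$ are:
\begin{gather*}
\begin{array}{ccccc}
4&6&8&12&14\\\hline
x_4,\,a^2&x_6,\,ad&ah&d^2,\,a^2x_4&dh,\,a^2x_6
\end{array}\\[4pt]
\begin{array}{ccc}
16&18&20\\\hline
x_4^2,\,a^4&x_4x_6,\,adx_4,\,a^3d&h^2,\,adx_6,\,a^3h
\end{array}
\end{gather*}
So $x_4=a^2$ and $x_6\in ad+\F_2a^2$. The leading form of $t_8$ is $ah$. Modulo $ah$, those of $t_{12}$, $t_{14}$ and $t_{20}$ are $d^2+a^4$, $dh+a^3d$ and $h^2+a^2d^2$. They generate the required ideal.

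\medskip
This completes the proof of Theorem~\ref{thm:count}.\qed

\section{Translation}
\subsection{The proofs}
\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:count}, all terms in \eqref{eq:ineq} are equal. As $\beta_p(\lambda)\geq\beta_0(\lambda)$ for each $\lambda$, equality holds for each $\lambda$. Apply Theorem~\ref{thm:crit}.
\end{proof}

In type $A$, the groups $H^j(X_k,\mathbf W(\lb))$ are free of rank $b_j(\lb)$ over $\W(k)$ for every perfect field $k$ of characteristic not two \cite{HMW}. So $\W^i(X_k,\lb)\cong\bigoplus_{j\equiv i}H^j(X_k,\mathbf W(\lb))$, as conjectured there.

\begin{proof}[Proof of Corollary~\ref{cor:GW}]
Like every lattice with involution, $\K_0(X)$ is a sum of a trivial part, a sign part and a free $\Z[C_2]$-module. The $\phi(\xi_j)$ form a basis of its Tate cohomology, so the free part has $m$ generators. Since $\mathrm{GL}_a(\Z)\to\mathrm{GL}_a(\F_2)$ is surjective, the first two parts have bases lifting the $\phi(\xi_j)$. After adding hyperbolic forms, we can represent the $\xi_j$ by symmetric complexes whose classes are these basis elements.

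Tensor products with these complexes, and the hyperbolic functors on $m$ complexes that generate the free part, define a map from the right-hand side to the left-hand side. It comes from a duality-preserving functor. This functor is an equivalence on K-theory by construction, and on L-theory by Theorem~\ref{thm:free}. The fibre sequence $\K_{hC_2}\to\GW\to\LL$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
Take $p=0$. The rank of $\W^\bullet(X_S,\lambda)$ is $\dim T_\lambda$. By the graded Nakayama lemma, this is non-zero if and only if $(B_\Theta)_\lambda\neq0$. By Lemma~\ref{lem:twist}, that means $\lambda\in\mathfrak L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
Let $\lambda$ be the class of $\lb$. Put $A=\W^\bullet(X_\R)$ and $M=\W^\bullet(X_\R,\lb)$. These are free abelian groups, with $A/2=h^\bullet(X)$ and $M/2=h^\bullet(X,\lb)$. Clearly (ii) implies (i).

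Assume (i). Pass to a geometric point of $S$. By Theorems~\ref{thm:free} and~\ref{thm:Z}, the module $M/2$ is cyclic over $A/2$. Hence $M\otimes\Q$ is cyclic over $A\otimes\Q$. For $p=0$, it follows from \eqref{eq:CD} and Proposition~\ref{prop:ss} that $T_\lambda$ is cyclic over the untwisted part of $T$. Projecting to $\Tor_0$ and applying the graded Nakayama lemma, we see that $(B_\Theta)_\lambda$ is cyclic over $(B_\Theta)_0$. So some monomial of twist $\lambda$ divides all the others. Suppose it contained a variable that does not belong to an isolated root. Replacing this variable by a product of other variables with the same twist would give a contradiction. This proves (iii).

Assume (iii), say $\lambda=\sum_{\teta\in J}m_\teta$ for a set $J$ of isolated roots. Every monomial of twist $\lambda$ has odd exponent at each $\teta\in J$. So for every $p$, multiplication by $\prod_{\teta\in J}x_\teta$ is an isomorphism $(B_\Theta)_0\to(B_\Theta)_\lambda$. By Proposition~\ref{prop:ss}, it induces isomorphisms on the abutments. Thus $M/2$ is free of rank one over $A/2$. Likewise, $H^*(X(\R);\Z[\frac12](\lb))$ is free of rank one over $H^*(X(\R);\Z[\frac12])$, on a class of some even degree $d$.

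Let $f\colon M\to H^d(X(\R);\Z[\frac12](\lb))\cong\Z[\frac12]$ be the edge map of \eqref{eq:AH}, extended by zero in degrees other than $d$ modulo four. It satisfies $f(ax)=\operatorname{sgn}(a)f(x)$, where $\operatorname{sgn}$ is the signature at a real point. Choose $\zeta\in M$ of degree $d$ such that $f(\zeta)$ generates the infinite cyclic group $f(M)$. Since \eqref{eq:AH} collapses, $\zeta$ generates $M[\frac12]$.

The localization $M_{(2)}$ has some generator $\zeta'$, so $\zeta=a\zeta'$ with $a\in A_{(2)}$. By the choice of $\zeta$, the signature of $a$ is odd. Classes of even rank are nilpotent in $h^\bullet(X)$, so $a$ is a unit. Hence $\zeta$ also generates $M_{(2)}$. Multiplication by $\zeta$ is therefore a surjection $A\to M$ between free abelian groups of equal rank, and so it is an isomorphism.

Lift $\zeta$ to a homogeneous class over $R$. In the bases of Theorem~\ref{thm:free}, multiplication by this lift is a square matrix over $\W(R)$. It is invertible modulo the nilpotent element $\epsilon$. So it is invertible over $\W(R)$, and hence over $\W^\bullet(S)$. This proves (ii).
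\end{proof}

\begin{rem}[Characteristic two]
With Witt groups defined by symmetric L-theory, $\W^\bullet(X_S,\lb)$ is also free with the same graded ranks when $S$ is a regular $\F_2$-scheme. Indeed, $\pi_*\LL(\F_2)$ is a graded field $\F_2[u^{\pm1}]$ with $|u|=2$, and $\phi\colon\W^i(X_{\F_2},\lb)\to h^i(X,\lb)$ is an isomorphism by induction over the cells. Now apply Lemma~\ref{lem:bc}. In particular, the ranks and the vanishing criterion are the same over every field. We make no claim about freeness when two is neither zero nor invertible.
\end{rem}

\subsection{The degrees}\label{sec:degrees}
Let $p=0$, and let $\Sigma$ be connected; the general case follows by taking products. Section~\ref{sec:count} gives presentations of $Q$, and Table~\ref{tab:K} gives the twists of the generators. This determines the Poincar\'e polynomial $Q(t)$ of $Q$, with coefficients in the group ring of $\Pic(X)/2$. In the situation of Lemma~\ref{lem:red}(a), it is multiplied by the quotient of the Poincar\'e series of $B_I$ and $B_\Theta$.

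The presentations also show that $\mathfrak a$ needs at most $r(\Theta)+1$ generators. (In type $D$ with $j=0$, the relation $F(0)H(0)=0$ is redundant.) Choose a minimal generating set among the generators of $B_\Sigma$, and let $D$ be the list of weights of the unused generators. Then $|D|$ is $c$ or $c-1$. Put
\[
P(t):=Q(t)\prod_{d\in D}(1+t^{2d-1}).
\]
Each unused generator contributes an exterior factor to $T$. The minimal generating set has Koszul homology $Q$ if $|D|=c$. Otherwise it has Koszul homology $Q$ together with a shifted dual of $Q$, and the shift is fixed by the fundamental class of $X(\R)$. Writing $\omega_X$ for the canonical bundle, we obtain
\[
\sum_{j,\lambda}b_j(\lambda)\,[\lambda]\,t^j=
\begin{cases}P(t)&\text{if }|D|=c,\\ P(t)+[\omega_X]\,t^{\dim X}P(t^{-1})&\text{if }|D|=c-1.\end{cases}
\]

\begin{example}\label{ex:B3}
Let $\Sigma=B_3$ and $\Theta=\{\alpha_1,\alpha_3\}$. Then $X$ is the variety of isotropic planes in a seven-dimensional space. It has dimension seven, and $\omega_X=\mathcal O(-4)$. By Lemma~\ref{lem:classical}, we have $Q=\Q[e,\Delta]/(e,\Delta)^2$, where both variables have degree two and twist $\mathcal O(1)$. The list $D$ is empty. So over any field $k$ of characteristic not two, $\W^\bullet(X_k)$ has a basis in degrees $0,3$, while $\W^\bullet(X_k,\mathcal O(1))$ has a basis in degrees $1,1,2,2$.
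\end{example}

\begin{example}
Let $\Sigma=E_8$ and $\Theta=E_7$. Then $\dim X=57$, $\omega_X=\mathcal O(-29)$, and $D$ is empty. By Table~\ref{tab:four},
\[
Q(t)=1+t^{12}+t^{20}+t^{24}+[\mathcal O(1)]\,(t^6+t^{10}+t^{14}+t^{18}).
\]
So over any field $k$ of characteristic not two, each of the groups
\[
\W^0(X_k),\quad\W^3(X_k),\quad\W^1(X_k,\mathcal O(1)),\quad\W^2(X_k,\mathcal O(1))
\]
is isomorphic to $\W(k)^4$, and the other four Witt groups vanish.
\end{example}

\begin{thebibliography}{HMW}\small
\bibitem[Ba]{Ba} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos.\ Math.\ 154 (2018).
\bibitem[BC]{BC} P.~Balmer and B.~Calm\`es, \emph{Witt groups of Grassmann varieties}, arXiv:0807.3296.
\bibitem[CDH]{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I--III}, arXiv:2009.07223, 2009.07224, 2009.07225.
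\bibitem[CF]{CF} B.~Calm\`es and J.~Fasel, \emph{Trivial Witt groups of flag varieties}, J.~Pure Appl.\ Algebra 216 (2012).
\bibitem[CHN]{CHN} B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136.
\bibitem[Ca]{Ca} H.~Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950.
\bibitem[He]{He} T.~Hemmert, \emph{KO-theory of complex flag varieties of ordinary type}, arXiv:1902.00713.
\bibitem[HZ]{HZ} T.~Hemmert and M.~Zibrowius, \emph{The Witt rings of many flag varieties are exterior algebras}, arXiv:2112.00598.
\bibitem[Ho]{Ho} J.~Hornbostel, \emph{$A^1$-representability of hermitian K-theory and Witt groups}, Topology 44 (2005).
\bibitem[HX]{HX} T.~Huang and H.~Xie, \emph{Hermitian K-theory of Lagrangian Grassmannians via reducible Gorenstein models}, arXiv:2508.07166.
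\bibitem[HMX]{HMX} T.~Hudson, A.~Martirosian and H.~Xie, \emph{Witt groups of spinor varieties}, arXiv:2103.02963.
\bibitem[HMW]{HMW} T.~Hudson, \'A.~K.~Matszangosz and M.~Wendt, \emph{Chow--Witt rings and topology of flag varieties}, arXiv:2302.11003.
\bibitem[KSW]{KSW} M.~Karoubi, M.~Schlichting and C.~Weibel, \emph{The Witt group of real algebraic varieties}, J.~Topol.\ 9 (2016).
\bibitem[LR]{LR} J.~Lambert and L.~Rabelo, \emph{Integral homology and Poincar\'e polynomials of classical and exceptional real flag manifolds}, arXiv:2605.04944.
\bibitem[LL]{LL} H.~Liu and T.~Liu, \emph{Cellular $\mathbb A^1$-homology from Bruhat boundary matrices of split semisimple flag varieties}, arXiv:2607.02985.
\bibitem[Ma]{Ma} \'A.~K.~Matszangosz, \emph{On the cohomology rings of real flag manifolds: Schubert cycles}, arXiv:1910.11149.
\bibitem[Ne]{Ne} A.~Nenashev, \emph{On the Witt groups of projective bundles and split quadrics: geometric reasoning}, J.~K-Theory 3 (2009).
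\bibitem[Pa]{Pa} I.~Panin, \emph{On the algebraic K-theory of twisted flag varieties}, K-Theory 8 (1994).
\bibitem[St]{St} R.~Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).
\bibitem[Z1]{Z1} M.~Zibrowius, \emph{Twisted Witt groups of flag varieties}, arXiv:1305.6492. Statements and numbering refer to the arXiv text.
\bibitem[Z2]{Z2} M.~Zibrowius, \emph{KO-rings of full flag varieties}, arXiv:1208.1497.
\end{thebibliography}
\end{document}
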